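\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\hN}{\hat N}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Hidden symmetries of multicenter Higgs oscillators\vspace{2mm}\\ and adiabatic transport}

\vskip 10mm
{\bf ABSTRACT}
\end{center}

We construct the generators of hidden symmetries of the quantum multicenter Higgs oscillators on a $d$-sphere, also known as angular Calogero models, for every finite reflection group and all positive couplings. The generators are bilinear in exact canonical creation and annihilation operators, which we obtain by adiabatic transport from infinite coupling and express through ordered exponentials of explicit rational matrices. They generate a product of unitary groups determined by the degrees of the reflection group. For a single center, they reduce to the $su(d)$ generators of Evnin and Nivesvivat. We prove that our operators are Weyl quantizations of smooth phase space functions, to all orders in $\hbar$ and in operator norm on any bounded range of classical energies. The symmetry group is the largest compact one admitted by the classical system, and its only local generators are geometric rotations. An $su(d)$ symmetry with a smooth classical limit exists precisely for one center and for $d+1$ orthogonal centers, and it can never be realized by differential operators.

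\newpage

\section{Introduction}

The subject of this article is a quantum particle on a $d$-sphere in the field of several centers, each contributing a potential proportional to $1/\cos^2$ of the distance from it. With one center, this is the oscillator solved by Lakshmanan and Eswaran \cite{LE}. Higgs \cite{Higgs} and Leemon \cite{Leemon} traced the degeneracy of its spectrum to an $SU(d)$ symmetry of the classical motion, but operator ordering problems stood in the way of finding the quantum generators at $d>2$.

Such generators were found by Evnin and Nivesvivat \cite{EN}. They produced the states with the raising operators of a conformal algebra $so(d,2)$, and corrected these operators with the square root of the resulting Gram matrix, which rotational symmetry allowed them to diagonalize. A closely related oscillator realization of $so(d,2)$, together with its classical counterpart, had been obtained by Dorn and Jorjadze \cite{DJ} for a particle in Anti-de Sitter spacetime. (See also \cite{KNS} for a recent treatment by factorization.) The extension to several centers was raised as a question in the outlook of \cite{EN}.

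The multicenter systems in question have their centers at the roots of a finite reflection group, and arise as the angular parts of rational Calogero models \cite{HNY,CL}. In general, they have no rotational symmetry and no known separation of variables. Their highly degenerate spectra and a nonorthogonal set of eigenfunctions were obtained in \cite{FLP}. Their known conserved quantities form nonlinear algebras \cite{FH,CL,CHLN}, as do the second order symmetries of the original Higgs oscillator. This remains so for the much-studied case of $d+1$ orthogonal centers, the generic superintegrable system on the sphere \cite{Iliev,Crampe}. For Calogero models in flat space, there is a nonunitary similarity to free oscillators \cite{GP} and, without confinement, a unitary map to free particles \cite{BGM}. We are not aware of a counterpart of \cite{EN} for general reflection groups.

It is worth saying what such a counterpart should achieve. Any orthonormal eigenbasis with suitable labels defines operators satisfying the desired commutation relations, but nothing forces these operators to have a classical limit. The problem posed in \cite{Higgs} is to find operators that satisfy the Lie algebra relations exactly and also quantize the classical conserved quantities. We shall solve this problem for every finite reflection group. Specifically:
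\begin{enumerate}
\item We construct operators with $[a_i,a_j^\dagger]=\de_{ij}$ such that the Hamiltonian is a quadratic function of $\sum_i\om_ia_i^\dagger a_i$, with integer $\om_i$. The hidden symmetry generators are $a_i^\dagger a_j$ with $\om_i=\om_j$. Those of \cite{EN} are recovered for the group with one reflection.
\item We prove that these operators have smooth Weyl symbols to all orders in $\hbar$, with estimates in operator norm. The precise statement is (\ref{main}) below.
\item We show that the resulting symmetry group is maximal, and that the nonlocality of the $su(d)$ generators cannot be avoided by any other construction.
\end{enumerate}

The idea is that the degeneracies do not depend on the strength of the coupling. At infinite coupling, the particle is frozen near its equilibrium position and becomes a harmonic oscillator, a limit familiar from Calogero models \cite{Poly,CS}. We carry the symmetries of this oscillator to finite coupling using the adiabatic transport of Kato \cite{Kato,WZ}. Our analysis of the classical limit uses averaging over a periodic flow in the manner of \cite{Weinstein}. Semiclassical parallel transport has been studied in a different setting in \cite{FU}. The analysis also produces global oscillator coordinates on the classical phase space. We do not claim their mere existence as new, since it follows from the periodicity of the motion and the linearization theorem of \cite{KZ}.

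We shall first review the spectrum and work out the strong coupling limit (section 2), then construct the generators (section 3), establish their classical limit (section 4), and prove maximality and nonlocality (section 5). Appendix \ref{appA} supplies the estimates needed to handle the singularities of the potential, and appendix \ref{appB} treats one and two centers explicitly.

\section{Multicenter Higgs oscillators and their strong coupling limit}

Let $W$ be a nontrivial finite group generated by reflections in $\mathbb R^{d+1}$, with $d\ge2$. It may be reducible and may have fixed vectors. Let $C$ be the intersection of an open Weyl chamber with the unit sphere. The centers are the unit normals $\al$ to all the mirrors of $W$, oriented so that $\al\cdot x>0$ on $C$. Given couplings $g_\al>0$, equal for mirrors related by $W$, the Hamiltonian on $L^2(C)$ is
\beq
H=-\Delta+V,\qquad V=\sum_\al\frac{g_\al(g_\al-1)}{(\al\cdot x)^2},
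\label{ham}
\eeq
where $\Delta$ is the sphere Laplacian. We write
\beq
g=\sum_\al g_\al,\qquad k_\al=\frac{g_\al}{g},\qquad \de=g+\frac{d-1}2,\qquad \ph=\sum_\al k_\al\log(\al\cdot x).
\eeq
Whenever $g$ is varied below, the ratios $k_\al$ are held fixed.

We recall the solution of (\ref{ham}), following \cite{FLP,DunklXu}. The $W$-invariant polynomials are freely generated by $x^2$ and $d$ further real homogeneous polynomials $\sigma_i$, of degrees $\om_1\le\dots\le\om_d$. The Jacobian of these generators is a nonzero multiple of $\prod_\al\al\cdot x$ \cite{Humphreys}. Since invariants separate orbits, the $\sigma_i$ are global coordinates on $C$ and separate the points of its closure. For a multi-index $m$, we use the notation $\sigma^m=\prod\sigma_i^{m_i}$, $m!=\prod m_i!$, $|m|=\sum m_i$ and $\om\cdot m=\sum\om_im_i$. Let $\cR_N$ be the span of the functions $\sigma^m$ on $C$ with $\om\cdot m\le N$. It will be essential that these spaces do not depend on $g$.

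The Calogero operator in $\mathbb R^{d+1}$,
\beq
\cL=e^{-g\ph}(\del^2-V)\,e^{g\ph}=\del^2+2\sum_\al\frac{g_\al}{\al\cdot x}\,\al\cdot\del,
\label{gauge}
\eeq
preserves invariant polynomials. For $f$ homogeneous of degree $n$, it satisfies $\cL\,(x^2)^jf=(x^2)^j\cL f+4j(j+n+\de)(x^2)^{j-1}f$. It therefore annihilates
\beq
\cP_m=\sum_{j\le N/2}\frac{(x^2)^j\,\cL^j\sigma^m}{4^j\,j!\,(1-N-\de)_j},\qquad N=\om\cdot m,
\label{Pm}
\eeq
where $(a)_j$ is the Pochhammer symbol. Let $\Psi_0=e^{g\ph}/\|e^{g\ph}\|$. Since $e^{g\ph}\cP_m$ is homogeneous of degree $N+g$, restriction to the sphere gives
\beq
H\,\cP_m\Psi_0=E_N\,\cP_m\Psi_0,\qquad E_N=(N+\de)^2-\frac{(d-1)^2}4.
\label{spec}
\eeq
On the sphere, $\cP_m-\sigma^m\in\cR_{N-1}$. The levels up to $N$ thus span $\cR_N\Psi_0$, and the eigenfunctions are complete by the Stone--Weierstrass theorem. Different levels are orthogonal, because
\beq
e^{-g\ph}(H-E_0)\,e^{g\ph}=-\Delta-2g\,\nabla\ph\cdot\nabla
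\label{drift}
\eeq
is symmetric with respect to the weight $e^{2g\ph}$, which vanishes on the walls. We take $H$ to be the self-adjoint operator with these eigenfunctions. We denote the projector on level $N$ by $\Pi_N$, and set $\hN=\sum N\Pi_N$.

The Gram matrix at level $N$ can be computed by differentiation alone:
\beq
F_{mn}\equiv\langle\cP_m\Psi_0|\cP_n\Psi_0\rangle=\frac{\cL^N(\cP_m\cP_n)}{4^N N!\,(\de+1)_N}.
\label{gram}
\eeq
Indeed, expand $\cP_m\cP_n$ in the polynomials $(x^2)^j\cP_l$. The terms with $l\ne0$ contribute to neither side, and $(x^2)^N$ contributes 1 to both. In particular, $F$ is rational in $g$.

We now turn to large $g$. Along a great circle, the second derivative of $\log(\al\cdot x)$ with respect to arc length is at most $-1$. Since $C$ is convex and $\ph\to-\infty$ at its walls, $\ph$ has a unique critical point $x_*$, a nondegenerate maximum. The Cholesky decomposition of its Hessian provides coordinates $u_i=\sum_{j\le i}c_{ij}(\sigma_j-\sigma_j(x_*))$, with $c_{ii}>0$, in which
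\beq
\ph=\ph(x_*)-\tfrac12u^2+O(|u|^3).
\label{phiexp}
\eeq
We redefine $\sigma_i$ to be the part of degree $\om_i$ of this sum, so that $u_i-\sigma_i\in\cR_{\om_i-1}$. The monomials $u^m$ with $\om\cdot m\le N$ then form a basis of $\cR_N$, and $\cP_m\Psi_0$ is the component of $u^m\Psi_0$ orthogonal to all lower levels.

Let $\Gamma^{ij}$ be the inverse sphere metric at $x_*$ in these coordinates. The operator (\ref{drift}) acts on $\cR_N/\cR_{N-1}$ as $E_N-E_0=N(N+d-1)+2gN$. Comparing the coefficients of $g$ gives $-\nabla\ph\cdot\nabla u_i-\om_iu_i\in\cR_{\om_i-1}$. The terms linear in $u$ show that $\Gamma^{ij}=\om_i\de_{ij}$ whenever $\om_j\ge\om_i$. Since $\Gamma$ is symmetric, we have for all $i$ and $j$
\beq
\Gamma^{ij}=\om_i\,\de_{ij}.
\label{Gamma}
\eeq

Absorbing the square root of the volume element into the wave functions, we can regard states as elements of $L^2(\mathbb R^d)$, either in the variables $u$ or in $X=\sqrt g\,u$. Let $\rho\in C_c^\infty(C)$ equal 1 near $x_*$. By (\ref{phiexp}) and the concavity of $\ph$, the norm of $(1-\rho)X^m\Psi_0$ is exponentially small as $g\to\infty$, while $\rho X^m\Psi_0$ converges to $\pi^{-d/4}X^me^{-X^2/2}$ in the Schwartz space. The coefficients of the orthogonalization to lower levels then converge as well. For the Gaussian weight, this orthogonalization turns $X^m$ into a product of monic Hermite polynomials, since all other monomials in that product have smaller $\om\cdot m$. Hence, in the same sense,
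\beq
e_m\equiv\frac{(2g)^{|m|/2}}{\sqrt{m!}}\,\cP_m\Psi_0\ \longrightarrow\ \eta_m(X)\qquad(g\to\infty),
\label{limit}
\eeq
where $\eta_m$ are the orthonormal Hermite functions.

\section{The hidden symmetry generators}

Set $s=g^{-1/2}$ and consider, at each level, the real matrices
\beq
G_{mn}=\langle e_m|e_n\rangle=\frac{(\sqrt2/s)^{|m|+|n|}}{\sqrt{m!\,n!}}\,F_{mn},\qquad
B_{mn}=\frac12\frac{dG_{mn}}{ds}+\frac{|m|-|n|}{2s}\,G_{mn}.
\label{GB}
\eeq
Both are explicit rational functions of $s$ by (\ref{Pm}) and (\ref{gram}). By (\ref{limit}), $G\to1$ as $s\to0$. Hence $G$ is regular and positive definite for all $s\ge0$. The matrix $B$ is regular there too, because the off-diagonal entries of $G$ vanish at $s=0$. The equation
\beq
G\,\frac{dK}{ds}+BK=0,\qquad K(0)=1,
\label{Keq}
\eeq
thus has a unique solution for all $s\ge0$, given by the convergent ordered exponential
\beq
K(s)=1+\sum_{r\ge1}(-1)^r\!\!\int\limits_{s>s_1>\dots>s_r>0}\!\!(G^{-1}B)(s_1)\cdots(G^{-1}B)(s_r)\,ds_1\cdots ds_r.
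\label{Kdef}
\eeq
Since $B+B^T=dG/ds$, the matrix $K^TGK$ is constant, and so equals 1. The matrix $K$ takes the place of the inverse square root used in \cite{EN}. The states
\beq
|n\rangle=\sum_m e_mK_{mn}
\label{basis}
\eeq
form an orthonormal eigenbasis, and they tend to $\eta_n$ as in (\ref{limit}). On their finite linear combinations, we define
\beq
a_i|n\rangle=\sqrt{n_i}\,|n-1_i\rangle,\qquad a_i^\dagger|n\rangle=\sqrt{n_i+1}\,|n+1_i\rangle,
\label{adef}
\eeq
where $1_i$ is the $i$th unit multi-index. Then
\beq
[a_i,a_j^\dagger]=\de_{ij},\qquad[a_i,a_j]=0,\qquad H=\Big(\de+\sum_i\om_ia_i^\dagger a_i\Big)^2-\frac{(d-1)^2}4.
\eeq
The hidden symmetry generators are
\beq
Q_{ij}=a_i^\dagger a_j\quad(\om_i=\om_j),\qquad[Q_{ij},H]=0,\qquad[Q_{ij},Q_{kl}]=\de_{jk}Q_{il}-\de_{il}Q_{kj}.
\label{Qdef}
\eeq
They generate a unitary action of
\beq
\cG=\prod_\om U(\nu_\om),
\label{group}
\eeq
where $\nu_\om$ is the number of indices $i$ with $\om_i=\om$. More generally, every monomial $(a^\dagger)^ma^n$ with $\om\cdot m=\om\cdot n$ is conserved. At level $\om\cdot n$ it acts as $\sqrt{m!\,n!}\,|m\rangle\langle n|$, so these monomials account for the entire degeneracy of the spectrum.

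For $p$ orthogonal centers, $\cG=U(d+1-p)\times U(p-1)$. This is $U(d)$ both for the Higgs oscillator and for the generic superintegrable system on the sphere. The twelve-center $D_4$ model on $S^3$ has $\om=(4,4,6)$ and $\cG=U(2)\times U(1)$. The six-center $A_3$ model of \cite{HNY,CL} has $\om=(3,4)$, and its degeneracy is explained by $Q_{11}$, $Q_{22}$, $(a_1^\dagger)^4a_2^3$ and the adjoint of the last operator.

We now explain the choice of (\ref{Keq}), on which everything that follows depends. At fixed $x$,
\beq
\del_g(\cP_m\Psi_0)=\big(\ph-\langle\Psi_0|\ph|\Psi_0\rangle\big)\cP_m\Psi_0+(\del_g\cP_m)\Psi_0,\qquad\del_g\cP_m\in\cR_{N-1}.
\label{dg}
\eeq
The last term is orthogonal to level $N$. Within this level, the matrix $\langle\cP_m\Psi_0|\del_g(\cP_n\Psi_0)\rangle$ is therefore symmetric, and so equals $\frac12\del_gF_{mn}$. Restoring the factors in (\ref{limit}), one finds $\langle e_m|\del_se_n\rangle=B_{mn}$. Thus (\ref{Keq}) says that
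\beq
\Pi_N\,\del_g|n\rangle=0,\qquad N=\om\cdot n,
\label{parallel}
\eeq
which is the condition of adiabatic transport \cite{Kato}.

The remaining components of $\del_g|n\rangle$ are simple as well. By (\ref{dg}), its components at higher levels are those of $\ph|n\rangle$. If $|m\rangle$ belongs to a lower level, differentiating $\langle m|n\rangle=0$ then gives $\langle m|\del_g|n\rangle=-\langle m|\ph|n\rangle$. Altogether,
\beq
\del_g|n\rangle=A|n\rangle,\qquad A=\sum_{N,N'}\sgn(N'-N)\,\Pi_{N'}\,\ph\,\Pi_N.
\label{Adef}
\eeq
(This is a block version of the relation between orthogonalization and the Toda flow \cite{Symes}.)

A solution of (\ref{parallel}) is determined by its limit at $g=\infty$, and a change of coordinates affects this limit only through its differential at $x_*$. For two choices of the invariants $\sigma_i$, that differential preserves both (\ref{phiexp}) and (\ref{Gamma}), so it lies in $\prod O(\nu_\om)$. The operators $a_i$ are therefore independent of all choices, up to constant rotations among modes of equal frequency. The same reasoning applies to a rotation of the subspace fixed by $W$, which commutes with $H$ for all $g$ and fixes $x_*$. It shows that these geometric symmetries are contained in $\cG$.

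\section{Classical limit of the generators}

The classical limit is taken by setting $\hbar=1/g$ and keeping $\hbar N$ bounded. The operators $\hbar^2H$ and $\hbar\hN$ then correspond to the following functions on the phase space $T^*C$:
\beq
h=|p|^2+V_0,\qquad I=\sqrt h-1,\qquad V_0=\sum_\al\frac{k_\al^2}{(\al\cdot x)^2}=1+|\nabla\ph|^2.
\eeq
The last equality follows from the $g^2$-terms in (\ref{gauge}) and $x\cdot\del\ph=1$. The function $I$ is smooth and nonnegative, the sets $\{I\le\Lambda\}$ are compact, and $I$ vanishes only at the equilibrium $o=(x_*,0)$. We use the canonical coordinates $(u,p)$, with $\{u_i,p_j\}=\de_{ij}$. By (\ref{phiexp}) and (\ref{Gamma}),
\beq
I=\tfrac12\sum_i\om_i(u_i^2+p_i^2)+\mbox{higher order terms}.
\label{Iquad}
\eeq
Let $\Op(b)$ denote the Weyl-ordered operator $b(u,-i\hbar\del_u)$, and let $\Pi^\Lambda$ be the projector on all levels with $\hbar N\le\Lambda$. Operators on $L^2(C)$ are extended by zero to $L^2(\mathbb R^d)$. We shall prove the following statement.

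\medskip
{\it There is a diffeomorphism $z:T^*C\to\mathbb C^d$ satisfying
\beq
\{z_i,\bar z_j\}=-i\de_{ij},\qquad\{z_i,z_j\}=0,\qquad I=\sum_i\om_i|z_i|^2,
\label{zprop}
\eeq
and there are smooth functions $b_{i,j}$ on $T^*C$, with $b_{i,0}=z_i$, such that
\beq
\Big\|\Big(\sqrt\hbar\,a_i-\Op\Big(\chi\sum_{j<J}\hbar^jb_{i,j}\Big)\Big)\Pi^\Lambda\Big\|=O(\hbar^J)
\label{main}
\eeq
for every $\Lambda>0$, every $J\ge1$, and every $\chi\in C_c^\infty(T^*C)$ equal to 1 near $\{I\le\Lambda\}$. The same holds for $a_i^\dagger$ with the complex conjugate functions.}
\medskip

Since $a_i$ and $a_i^\dagger$ shift $N$ by a fixed amount, these estimates can be multiplied. In particular, $\hbar Q_{ij}$ has an expansion of the same kind whose leading term is the classical conserved quantity $\bar z_iz_j$.

The plan is to find the symbol of $A$, solve the transport problem (\ref{Adef}) for symbols, and compare this solution with $a_i$ by integrating from $g=\infty$.

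We use the standard semiclassical calculus \cite{DS,Zworski}. Write $T\in\cS$ if there are functions $c_j\in C_c^\infty(T^*C)$, supported in a common compact set, such that $\|T-\Op(\sum_{j<J}\hbar^jc_j)\|=O(\hbar^J)$ for all $J$. The formal series $\sum\hbar^jc_j$ is unique and is called the symbol of $T$. Products in $\cS$ correspond to the Moyal product $\star$, and we write $\{b,c\}_\star=(b\star c-c\star b)/i\hbar=\{b,c\}+O(\hbar^2)$. Appendix \ref{appA} shows that the singular walls do not spoil the usual functional calculus:
\begin{itemize}
\item[(a)] For $f\in C_c^\infty(\mathbb R)$, the operator $\hat f=f(\hbar\hN)$ is in $\cS$. Its symbol starts with $f(I)$, and each higher term is a finite combination of derivatives $f^{(l)}(I)$, $l\ge1$, with smooth coefficients. The operators $\ph\hat f$ and $\hat f(\al\cdot x)^{-2}\hat f$ are also in $\cS$, with symbols given by the Moyal product.
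\end{itemize}
This has two consequences for any $T\in\cS$:
\begin{itemize}
\item[(b)] If the first $J$ terms of the symbol of $T$ vanish near $\{I\le\Lambda\}$, then $T\Pi^\Lambda=O(\hbar^J)$.
\item[(c)] If $\Lambda'>\Lambda$, then $(1-\Pi^{\Lambda'})T\Pi^\Lambda=O(\hbar^\infty)$.
\end{itemize}
For (b), write $\Pi^\Lambda=\hat f\Pi^\Lambda$, with $f$ equal to 1 on $[0,\Lambda]$ and supported close to this interval. For (c), take in addition $f_1$ supported below $\Lambda'$ and equal to 1 near the support of $f$. The symbol of $(1-\hat f_1)T\hat f$ then vanishes.

To find the symbol of $A$, fix $\Lambda$ and a real $f$ equal to 1 near $[0,\Lambda]$. Let $\tilde A$ be given by (\ref{Adef}) with $\ph$ replaced by $\tilde\ph=\hat f\ph\hat f\in\cS$. Applying (c) to $\ph\hat f$ gives $(\ph-\tilde\ph)\Pi^\Lambda=O(\hbar^\infty)$. There are only $O(1/\hbar)$ levels in $\Pi^\Lambda$, so
\beq
(A-\tilde A)\Pi^\Lambda=\sum_{\hbar N\le\Lambda}\sgn(\hN-N)(\ph-\tilde\ph)\Pi_N=O(\hbar^\infty).
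\label{Atilde}
\eeq
For integer $n$, one has $\int_0^\pi\cot(\tau/2)\sin n\tau\,d\tau=\pi\,\sgn\,n$. Since the spectrum of $\hN$ consists of integers,
\beq
\tilde A=\frac1{2\pi i}\int_0^\pi\cot\frac\tau2\,\big(\tilde\ph(\tau)-\tilde\ph(-\tau)\big)\,d\tau,\qquad\tilde\ph(\tau)=e^{i\tau\hN}\tilde\ph\,e^{-i\tau\hN}.
\label{hilbert}
\eeq
Here $\hN$ may be replaced by $\hat f_2/\hbar$, where $f_2\in C_c^\infty(\mathbb R)$ is real and $f_2(t)=t$ near the support of $f$. Egorov's theorem \cite{Zworski} then states that $\tilde\ph(\tau)\in\cS$, uniformly for bounded $\tau$, with its leading symbol transported by the Hamiltonian flow $\Phi_\tau$ of $I$. The same applies to $\del_\tau\tilde\ph(\tau)$, which is the evolution of $i[\hat f_2,\tilde\ph]/\hbar\in\cS$. The pole at $\tau=0$ in (\ref{hilbert}) is therefore cancelled, and $\tilde A\in\cS$.

By (\ref{Atilde}), the symbol of $\tilde A$ on $\{I<\Lambda\}$ does not depend on $f$. As $\Lambda$ is arbitrary, we obtain a series $-i\Theta$ defined on all of $T^*C$, with
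\beq
\Theta=\theta+O(\hbar),\qquad\theta=\frac1{2\pi}\int_0^\pi\cot\frac\tau2\,(\ph\circ\Phi_\tau-\ph\circ\Phi_{-\tau})\,d\tau.
\label{theta}
\eeq

Next, consider an operator $T$ depending on $g$. By (\ref{Adef}), its matrix elements in the basis $|n\rangle$ are independent of $g$, as those of $a_i$ are, when $\del_gT=[A,T]$. We have $\del_g=-\hbar^2\del_\hbar$ and $\hbar\del_\hbar\Op(b)=\Op(\hbar\del_\hbar b+p\cdot\del_pb)$. For $T=\hbar^{-1/2}\Op(b)$, the condition thus corresponds to the equation
\beq
\big(\hbar\del_\hbar+p\cdot\del_p-\tfrac12\big)b+\{\Theta,b\}_\star=0.
\label{transport}
\eeq
We first solve it as a formal series. Its leading order is $Zb_0=\frac12b_0$, with the vector field
\beq
Z=p\cdot\del_p+\{\theta,\,\cdot\,\}.
\eeq

We need two properties of $Z$. The first is its linearization at $o$. By (\ref{Iquad}), the linearized flow of $I$ is $u_i(\tau)=u_i\cos\om_i\tau+p_i\sin\om_i\tau$. By (\ref{phiexp}), the quadratic part of $\ph\circ\Phi_\tau-\ph\circ\Phi_{-\tau}$ is then $-\sum u_ip_i\sin2\om_i\tau$. Hence, up to higher order terms,
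\beq
\theta=-\tfrac12\,u\cdot p+\cdots,\qquad Z=\tfrac12(u\cdot\del_u+p\cdot\del_p)+\cdots.
\label{Zlin}
\eeq

For the second property, differentiate $H|n\rangle=E_N|n\rangle$ with respect to $g$ and pair the result with $\langle m|$. At large $g$, the eigenfunctions vanish to high order on the walls, so no boundary terms arise. One gets
\beq
(E_{\om\cdot n}-E_{\om\cdot m})\langle m|A|n\rangle=\langle m|\,\del_gV-2(\hN+\de)\,|n\rangle.
\eeq
Thus $[\tilde A,H\hat f]$ and $\del_gV-2(\hN+\de)$ agree when placed between two factors $\hat f_0$, for any $f_0\in C_c^\infty(\mathbb R)$ supported below $\Lambda$. Multiplying by $\hbar$ and comparing leading symbols with the help of (a), we find $\{\theta,h\}=2V_0-2\sqrt h$. Since $p\cdot\del_ph=2|p|^2$, this means $Zh=2h-2\sqrt h$, or
\beq
ZI=I.
\label{ZI}
\eeq

Because the sets $\{I\le\Lambda\}$ are compact, (\ref{ZI}) implies that the flow $\Xi_t$ of $Z$ is complete, and that every point tends to $o$ as $t\to-\infty$. By Sternberg's theorem \cite{Sternberg}, a smooth vector field whose linearization at a zero is a positive multiple of the identity can be made linear near that zero by a smooth change of coordinates tangent to the identity. By (\ref{Zlin}), there are therefore local coordinates with
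\beq
Zz_i=\tfrac12z_i,\qquad z_i=\frac{u_i+ip_i}{\sqrt2}+\mbox{higher order terms}.
\label{zdef}
\eeq
The relation $z\circ\Xi_t=e^{t/2}z$ extends them to a diffeomorphism of $T^*C$ onto $\mathbb C^d$.

From the form of $Z$, we have $Z\{b,c\}=\{Zb,c\}+\{b,Zc\}-\{b,c\}$. The Poisson brackets of the $z_i$ and $\bar z_i$ are thus invariant under $\Xi_t$, and equal their values at $o$. By (\ref{ZI}), $I$ is a smooth function homogeneous of degree two in $z$, so it equals its quadratic part (\ref{Iquad}). This proves (\ref{zprop}).

Now fix $i$ and insert $b=\sum\hbar^jb_j$, with $b_0=z_i$, in (\ref{transport}). At order $j\ge1$, one obtains $(Z+j-\frac12)b_j=r_j$, where $-r_j$ is the coefficient of $\hbar^j$ in $\{\Theta,\sum_{l<j}\hbar^lb_l\}_\star$. This equation has the smooth global solution
\beq
b_j(z)=2\int_0^1t^{2j-2}\,r_j(tz)\,dt.
\label{bj}
\eeq
These are the functions $b_{i,j}$ in (\ref{main}).

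It remains to compare this formal solution with the actual operator $a_i$. Fix $\Lambda'>\Lambda$. By (b), we may assume that $\chi=1$ near $\{I\le\Lambda'\}$. We construct $\tilde A$ for an energy range extending beyond $\Lambda'$, and put
\beq
T=\hbar^{-1/2}\,\Op\Big(\chi\sum_{j<J}\hbar^jb_j\Big).
\eeq
The operator $\hbar^{-1/2}(\del_gT-[\tilde A,T])$ is in $\cS$. By (\ref{transport}), the first $J$ terms of its symbol vanish near $\{I\le\Lambda'\}$.

Take unit vectors $\psi$ and $\psi'$ in the range of $\Pi^{\Lambda'}$ at a large coupling $g_0$. Continue them to $g\ge g_0$ with constant components in the basis $|n\rangle$. They remain unit vectors, and they remain in the range of $\Pi^{\Lambda'}$, because $\hbar N$ decreases as $g$ grows. By (\ref{Adef}), (\ref{Atilde}) and (b),
\beq
\Big|\frac d{dg}\langle\psi'|T|\psi\rangle\Big|\le c\,g^{-J-1/2},
\label{deriv}
\eeq
where $c$ is independent of $g_0$, $\psi$ and $\psi'$.

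As $g\to\infty$ with $g_0$ fixed, $\psi$ and $\psi'$ converge to finite combinations of Hermite functions in the sense of (\ref{limit}). Their exponentially small tails can be dropped, since $\|T\|=O(\hbar^{-1/2})$. In the variables $X$ and $P=-i\del_X$, the Weyl symbol of $T$ is
\beq
\hbar^{-1/2}\sum_{j<J}\hbar^j(\chi b_j)(\sqrt\hbar X,\sqrt\hbar P).
\eeq
By (\ref{zdef}), it is bounded by a constant times $1+|X|+|P|$ and tends pointwise to $(X_i+iP_i)/\sqrt2$. The matrix element is the integral of this symbol against the Wigner function of the two states, which converges in the Schwartz space. Its limit is therefore the matrix element of $(X_i+iP_i)/\sqrt2$ between the limiting states. By (\ref{adef}), this is the $g$-independent number $\langle\psi'|a_i|\psi\rangle$. No uniformity in the states is required in this step.

Integrating (\ref{deriv}) from $g_0$ to infinity, and renaming $g_0$ as $1/\hbar$, we conclude that
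\beq
\big\|\Pi^{\Lambda'}\sqrt\hbar\,(a_i-T)\,\Pi^{\Lambda'}\big\|=O(\hbar^J),
\eeq
together with the adjoint estimate. For small $\hbar$, both $a_i$ and $a_i^\dagger$ map the range of $\Pi^\Lambda$ into that of $\Pi^{\Lambda'}$. By (c), so do $T$ and $T^\dagger$, up to $O(\hbar^\infty)$. After multiplying by $\Pi^\Lambda$ on the right, we may thus remove the projector on the left. This completes the proof of (\ref{main}).

\section{Maximality and nonlocality}

The group (\ref{group}) acts on the classical phase space by unitary transformations of $z$. We claim that {\it every compact Lie group acting effectively on $T^*C$ by smooth canonical transformations preserving $h$ is isomorphic to a subgroup of $\cG$.}

Such a group fixes the unique minimum $o$ of $h$. It preserves some Riemannian metric on the connected manifold $T^*C$, and so acts faithfully on the tangent space at $o$. This linear action preserves the symplectic form and the quadratic form in (\ref{Iquad}), and hence commutes with the flow $z_i\to e^{-i\om_i\tau}z_i$. As all $\om_i$ are positive, the action is complex linear and preserves the subspace of each frequency. It is unitary on each of these subspaces, which proves the claim.

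In particular, an $su(d)$ symmetry with a smooth classical limit exists exactly when all the $\om_i$ are equal. To list these cases, recall that the $\om_i$ are the degrees of $W$ with one 2 removed. Each irreducible factor of $W$ has exactly one degree 2 and no degree 1, while each fixed direction contributes a degree 1.
\begin{itemize}
\item If $W$ has several factors, all $\om_i$ must equal 2. This leaves only $d+1$ orthogonal mirrors.
\item If $W$ has one factor and a fixed direction, all $\om_i$ must equal 1. This leaves only a single mirror.
\item If $W$ is irreducible of rank $d+1\ge3$, the table of degrees \cite{Humphreys} shows that the $\om_i$ are not all equal.
\end{itemize}
Thus {\it the $su(d)$ symmetry occurs precisely for one center and for $d+1$ orthogonal centers.}

We finally ask which generators can be local. Suppose that a differential operator $T$, with smooth coefficients on $C$, preserves each energy level and satisfies
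\beq
T\Psi_0=0,\qquad\|T\psi\|\le c\,\|(\hN+1)\psi\|
\label{growth}
\eeq
on finite combinations of eigenfunctions. Any $\psi\in C_c^\infty(C)$ lies in the domain of $H$, and $T$ is continuous on distributions. The bound therefore extends to such $\psi$, and gives $\|T\psi\|^2\le c'\langle\psi|H|\psi\rangle$. Testing it on rapidly oscillating functions shows that $T$ has order at most one.

The differential operator $[T,H]$ vanishes on a dense subspace of $L^2(C)$, and hence identically. Its second order terms force the vector field in $T$ to be a Killing field $(Mx)\cdot\del$, with $M$ antisymmetric. Its first order terms then force the remaining part of $T$ to be constant. Now $T\Psi_0=0$ says that $\sum g_\al(\al\cdot Mx)/(\al\cdot x)$ is constant. The absence of poles requires $M\al$ to be proportional to $\al$, and so $M\al=0$ by antisymmetry. The constant part of $T$ then vanishes, and $T$ belongs to the complexified rotation algebra $so(\nu_1)$ of the subspace fixed by $W$.

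Every linear combination of the $Q_{ij}$ satisfies (\ref{growth}), so {\it the only local generators of $\cG$ are geometric rotations.}

The argument also applies to any other Hermitian $su(d)$ generators preserving the levels. Level $N$ has dimension $O(N^{d-1})$. By Weyl's dimension formula, an irreducible representation of $su(d)$ with largest Dynkin label $\lambda$ has dimension at least a constant times $\lambda^{d-1}$, since each simple root occurs in at least $d-1$ positive roots. The weights at level $N$ are therefore $O(N)$. The ground state is a singlet, so (\ref{growth}) holds. As $\dim so(\nu_1)<d^2-1$, {\it no $su(d)$ symmetry of (\ref{ham}) is generated by Hermitian differential operators.} This includes the original Higgs oscillator.

\section{Outlook}

For every finite reflection group, we have constructed canonical creation and annihilation operators for the multicenter Higgs oscillator, given by (\ref{gram}) and (\ref{GB})--(\ref{adef}). Their bilinears (\ref{Qdef}) realize the maximal compact symmetry group of the classical system exactly at the quantum level, and quantize its classical generators in the sense of (\ref{main}). The nonlocality of the generators is mild in the semiclassical regime. By (\ref{main}), the matrix elements of $Q_{ij}f(\hbar\hN)$ between normalized wave functions supported in two fixed disjoint compact subsets of $C$ are smaller than any power of $\hbar$.

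We have not evaluated the ordered exponential (\ref{Kdef}) in closed form in general. The example in appendix \ref{appB} shows that elliptic integrals appear already for two centers, and it would be useful to understand the monodromy of (\ref{Keq}) in the complex coupling plane. One may also transport in the ratios $k_\al$ and ask for the resulting holonomy. Another open problem is to express the local conserved quantities of \cite{FH,CL} explicitly through $a_i$ and $a_i^\dagger$, which would extend the formulas of \cite{DJ} to several centers.

\appendix

\section{Semiclassical calculus in the presence of walls}\label{appA}

Here we prove statement (a) of section 4 by comparing $H$ with a nonsingular operator. Fix $\lambda>1$, and take $\hbar$ small enough that $\hbar^2V\ge V_0/2$ and all $g_\al\ge2$. Let $\psi$ be a normalized eigenfunction of $\hbar^2H$ with eigenvalue $\epsilon\le\lambda$. For a smooth real function $w$ on the sphere, integration by parts gives
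\beq
\int_C\hbar^2|\nabla(w\psi)|^2+(\hbar^2V-\epsilon)\,w^2|\psi|^2=\hbar^2\int_C|\nabla w|^2|\psi|^2.
\label{agmon}
\eeq
Suppose that $w$ vanishes near the compact set $Y=\{V_0\le4\lambda\}\subset C$. On the support of $w$, we then have $\hbar^2V-\epsilon\ge V_0/4\ge1/4$. Apply (\ref{agmon}) to a sequence of such functions, each equal to 1 on the support of the previous one. Each step gains a power of $\hbar$, so
\beq
\|\hbar\nabla(w\psi)\|+\|V_0^{1/2}w\psi\|=O(\hbar^\infty),
\label{decay}
\eeq
uniformly in $\psi$.

Choose $\rho\in C_c^\infty(C)$ equal to 1 near $Y$. In the coordinates $u$, use fixed cutoffs to modify the metric and the potential of $\hbar^2H$ away from the support of $\rho$. Do this so that both extend smoothly to $\mathbb R^d$ and are constant at large $|u|$, with the potential still at least $2\lambda$ outside $Y$. Call the resulting operator $H'$. Its spectrum up to $\lambda$ is discrete, and the same argument shows that the corresponding eigenfunctions and their gradients are $O(\hbar^\infty)$ in norm away from $Y$. Let $\Pi$ and $\Pi'$ be the spectral projectors of $\hbar^2H$ and $H'$ on $(-\infty,\lambda]$. Both have rank $O(\hbar^{-d})$.

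Let $\beta$ be a real smooth function with compact support below $\lambda$, and put $S=\beta(\hbar^2H)$ and $S'=\beta(H')$. By (\ref{decay}), $\rho\psi-\psi$ and $(H'-\epsilon)\rho\psi$ are $O(\hbar^\infty)$. Since $\beta$ is Lipschitz, the spectral theorem gives $S'\psi=\beta(\epsilon)\psi+O(\hbar^\infty)$. Writing $\approx$ for equality up to $O(\hbar^\infty)$ in norm, we obtain $S\Pi\approx S'\Pi$. Exchanging the two operators and taking the adjoint gives $\Pi'S\approx\Pi'S'$. Therefore
\beq
S=S\Pi\approx S'\Pi=\Pi'S'\Pi\approx\Pi'S\approx\Pi'S'=S'.
\eeq
The standard functional calculus (chapter 8 of \cite{DS}) applies to $H'$. It states that $\beta(H')$ has a Weyl symbol whose expansion starts with $\beta$ of the leading symbol of $H'$. The higher terms are finite combinations of derivatives of $\beta$ at that symbol, with smooth coefficients. The leading symbol of $H'$ agrees with $h$ wherever either of them is below $\lambda$. Hence $\beta(\hbar^2H)\in\cS$, with leading symbol $\beta(h)$.

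In (a), we may assume that $f$ is real and supported in $(-\frac12,\infty)$. With $\kappa=(d-1)/2$, we have $f(\hbar\hN)=\beta_\hbar(\hbar^2H)$, where
\beq
\beta_\hbar(\epsilon)=f\big(\sqrt{\epsilon+\hbar^2\kappa^2}-1-\hbar\kappa\big).
\eeq
Taylor expansion in $\hbar$, whose remainders are controlled in the supremum norm, reduces this to the case just treated with $\lambda$ large enough.

Finally, $\ph^2$ and $(\al\cdot x)^{-2}$ are bounded by a constant times $V_0$. By (\ref{decay}), $V_0^{1/2}(1-\rho)\hat f=O(\hbar^\infty)$, and so $V_0^{1/2}\hat f=O(1)$. In $\ph\hat f$ and $\hat f(\al\cdot x)^{-2}\hat f$, the singular functions may thus be multiplied by $\rho$ at a cost of $O(\hbar^\infty)$. They then become smooth and compactly supported, and the rest of (a) follows.

\section{One and two centers}\label{appB}

For one center, write $x=(x_0,\xi)$ with $\al\cdot x=x_0$. Then $\ph=\frac12\log(1-\xi^2)$, $u_i=\sigma_i=\xi_i$ and $\om_i=1$, and our $\de$ coincides with that of \cite{EN}. At level $N$, all multi-indices have $|m|=N$, so $B=\frac12dG/ds$. The matrix $G$ commutes with $O(d)$, and each angular momentum $l=N-2j$ occurs once. The matrices $G(s)$ at different $s$ therefore commute, and
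\beq
K=G^{-1/2}.
\eeq

Let $Y_l(\xi)$ be a solid harmonic normalized on the unit sphere. The eigenfunction with leading part $(\xi^2)^jY_l$ is $Y_l\Psi_0$ times the monic Jacobi polynomial in $t=\xi^2$ for the weight $t^{l+d/2-1}(1-t)^{\de-d/2}$. Up to a factor depending only on the level and the coupling, its squared norm is
\beq
j!\,\Gamma(j+l+\tfrac d2)\,\Gamma(j+\de-\tfrac d2+1)\,\Gamma(j+l+\de).
\eeq
In the scalar product for which $\xi^m/\sqrt{m!}$ are orthonormal, the squared norm of $(\xi^2)^jY_l$ is proportional to $2^Nj!\,\Gamma(j+l+\frac d2)$. The eigenvalues of $G$ at level $N$ are thus proportional to $(\de)_{j+l}(\de-\frac d2+1)_j$. Up to a factor at each level, $G$ is therefore the operator $\cF$ of \cite{EN}.

The raising operators $P_i$ of \cite{EN} multiply the leading part of a level $N$ polynomial by $2i(N+\de)\xi_i$. Hence $|n\rangle$ equals $\cF^{-1/2}P^n\Psi_0/\sqrt{n!}$, again up to a factor at each level. The lowering operators $M_j$ of \cite{EN} satisfy $\cF M_j\cF^{-1}P^n\Psi_0=n_jP^{n-1_j}\Psi_0$, as shown in section 3 of that paper. It follows that
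\beq
\cF^{-1/2}(P_i\cF M_j+P_j\cF M_i)\cF^{-1/2}=Q_{ij}+Q_{ji}.
\eeq
The left-hand side is the hidden symmetry generator of \cite{EN}, to which the results of sections 4 and 5 consequently apply.

For a case with nontrivial mixing, take $d=2$ and $x=(x_0,x_1,y)$, with mirrors at $x_0=0$ and $x_1=0$ and couplings $gk_0$ and $gk_1$. Then $\om=(1,2)$, and we choose $\sigma_1$ and $\sigma_2$ to be positive multiples of $y$ and $x_0^2$. In the ground state, $(x_0^2,x_1^2,y^2)$ has the Dirichlet distribution with parameters $(gk_0+\frac12,gk_1+\frac12,\frac12)$. Its moments show that level 2 has the orthogonal basis
\beq
v_1=\Big(y^2-\frac1{2g+3}\Big)\Psi_0,\qquad v_2=\big(x_0^2-\mu(1-y^2)\big)\Psi_0,\qquad\mu=\frac{gk_0+\frac12}{g+1},
\eeq
with $\|v_2\|^2=(2g+3)\mu(1-\mu)\|v_1\|^2$.

Direct differentiation gives $\langle v_1|\del_gv_2\rangle-\langle\del_gv_1|v_2\rangle=(\del_g\mu)\|v_1\|^2$. The sum of the same two terms vanishes by orthogonality, so $\langle v_1|\del_gv_2\rangle=\frac12(\del_g\mu)\|v_1\|^2$. The normalized states $\hat v_1$ and $\hat v_2$ tend to $\eta_{(2,0)}$ and $\eta_{(0,1)}$ as $g\to\infty$. Solving (\ref{parallel}), we obtain
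\beq
|2,0\rangle=\cos\vartheta\,\hat v_1+\sin\vartheta\,\hat v_2,\qquad|0,1\rangle=-\sin\vartheta\,\hat v_1+\cos\vartheta\,\hat v_2,
\eeq
with the mixing angle
\beq
\vartheta=\frac{k_1-k_0}2\int_g^\infty\frac{dt}{(t+1)\sqrt{(2t+3)(2k_0t+1)(2k_1t+1)}}.
\eeq

\end{document}
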